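\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Ho}{\operatorname{Ho}}
\newcommand{\Cyl}{\operatorname{Cyl}}
\newcommand{\ten}{\otimes}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bHL}{\mathbf{H}^{\mathbf{L}}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\Calc}{\mathbf{Calc}}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}

\begin{document}
\baselineskip=15pt
\title[Chain level derived invariance of the calculus]{Derived invariance of the
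Tamarkin--Tsygan calculus: chain level and optimal hypotheses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We lift the derived invariance of the Tamarkin--Tsygan calculus to the explicit action of the Kontsevich--Soibelman operad on Hochschild cochains and chains. For the derived Hochschild complexes, this holds for all algebras over any commutative ring. For the ordinary ones, we weaken the projectivity hypothesis and show that it can be dropped exactly when the ground ring is semisimple.
\end{abstract}

\maketitle

\section{Introduction}

Fix a commutative ring $k$ and a unital associative $k$-algebra $A$, with no assumption on the underlying $k$-module. The symbols $\ten$ and $\Hom$, applied to $k$-modules, denote the underived functors. The normalized Hochschild complexes
\[
C^n(A)=\Hom(\bar A^{\ten n},A),\qquad C_n(A)=A\ten\bar A^{\ten n},\qquad \bar A=A/k1,
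\]
carry the cup product, the Gerstenhaber bracket, the cap product and Connes' operator. These make the pair $(HH^\bullet(A),HH_\bullet(A))$ into a \emph{Tamarkin--Tsygan calculus} \cite{TT}. On the complexes, they are part of an action of the two-coloured operad of Kontsevich and Soibelman, given by explicit formulas, see \cite[\S11]{KS} and \cite[\S4]{DTT}. If we first replace $A$ by a differential graded (dg) resolution which is cofibrant over $k$, we obtain the \emph{derived}, or Shukla, version of these structures. It agrees with the ordinary version when $A$ is projective over $k$.

For algebras projective over $k$, Armenta and Keller \cite{AK} showed that the Tamarkin--Tsygan calculus is a derived invariant, building on \cite{Rickard91,Keller98,Keller03,AK17}. At the chain level, Keller had proved the invariance of the mixed complex $C_\bullet(A)$ \cite{Keller98} and, separately, of the $B_\infty$-algebra $C^\bullet(A)$ \cite{Keller03}. Iwanari \cite{Iwanari} later gave an $\infty$-categorical construction of a Kontsevich--Soibelman structure on the derived Hochschild pair, which is Morita invariant by design. He notes in his introduction that the Morita invariance of the explicit structure of \cite{DTT} is an open problem. Without projectivity, Pan \cite{Pan} has shown that the ordinary Hochschild groups of positive degree are preserved by stable equivalences of Morita type.

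In this paper, we prove that the explicit structure is Morita invariant, coherently in the equivalence and together with all other natural operations (Theorem~\ref{thm:functor}). We do not compare it with Iwanari's structure. It follows that the derived version is a derived invariant of arbitrary $k$-algebras at the chain level. The ordinary version is preserved, again at the chain level, by every tilting complex whose endomorphism complex splits over $k$. For derived equivalent algebras $A$ and $B$, this is automatic as soon as
\[
\Ext^i_k(A\oplus B,A\oplus B)=0\quad\text{for all } i>0
\]
(Theorem~\ref{thm:invariance}). The theorem of Armenta and Keller is the case of projective algebras, after passing to homology.

We then decide whether the ordinary calculus is a derived invariant with no hypothesis at all. Its part in degrees $0$ and $1$ always is (Theorem~\ref{thm:low}). The whole calculus is if and only if $k$ is semisimple, and it is a derived invariant of flat algebras if and only if $k$ is perfect. Hochschild homology alone is a derived invariant if and only if $k$ is von Neumann regular. When invariance fails, it fails in every degree $n\geq2$ (Theorem~\ref{thm:rings}). We also determine for which classes of $k$-modules invariance holds, among those containing $k$ and closed under finite sums, summands and kernels of epimorphisms (Theorem~\ref{thm:classes}).

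\section{The calculus functor}

Our dg categories are $k$-linear and small with respect to a fixed universe. We write $\cA(x,y)$ for the complex of morphisms from $x$ to $y$. For a dg bimodule $M$ over $\cA$, the unnormalized Hochschild cochain and chain complexes are the product and the sum total complex with columns
\[
\prod\Hom\bigl(\cA(x_{n-1},x_n)\ten\cdots\ten\cA(x_0,x_1),M(x_0,x_n)\bigr)
\]
and
\[
\bigoplus M(x_n,x_0)\ten\cA(x_{n-1},x_n)\ten\cdots\ten\cA(x_0,x_1),
\]
where $n\geq0$ and the $x_i$ run through the objects. We denote the normalized complexes by $C^\bullet(\cA,M)$ and $C_\bullet(\cA,M)$, and omit $M$ when $M=\cA$. They are natural direct summands of the unnormalized complexes, with contractible complements. So we may use the unnormalized complexes to prove that an induced map is surjective, a quasi-isomorphism or a homotopy equivalence.

A dg functor $F:\cA\to\cB$ induces $F_*:C_\bullet(\cA)\to C_\bullet(\cB)$ and two maps
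\begin{equation}\label{eq:cospan}
C^\bullet(\cA)\xrightarrow{\ F_*\ }C^\bullet(\cA,\cB)\xleftarrow{\ F^*\ }C^\bullet(\cB).
\end{equation}
We call cochains $\varphi$ on $\cA$ and $\psi$ on $\cB$ \emph{$F$-related} if $F_*\varphi=F^*\psi$, that is, if
\begin{equation}\label{eq:related}
F\varphi(a_n,\dots,a_1)=\psi(Fa_n,\dots,Fa_1)
\end{equation}
for all strings of $n\geq0$ composable morphisms. A \emph{natural operation} is a family of $k$-linear maps of a fixed degree
\[
\theta_\cA:C^\bullet(\cA)^{\ten r}\to C^\bullet(\cA)\qquad\text{or}\qquad
\theta_\cA:C^\bullet(\cA)^{\ten r}\ten C_\bullet(\cA)\to C_\bullet(\cA),
\]
one for each $\cA$, with the following property. Whenever $\varphi_i$ and $\psi_i$ are $F$-related for $1\leq i\leq r$, the cochains $\theta_\cA(\varphi_1,\dots,\varphi_r)$ and $\theta_\cB(\psi_1,\dots,\psi_r)$ are $F$-related, respectively
\[
F_*\theta_\cA(\varphi_1,\dots,\varphi_r;z)=\theta_\cB(\psi_1,\dots,\psi_r;F_*z)
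\]
for all chains $z$. This property is stable under composition, permutation of the inputs and commutator with the differentials. So the natural operations form a two-coloured dg operad $\cN$, and
\[
\bH(\cA)=(C^\bullet(\cA),C_\bullet(\cA))
\]
is an $\cN$-algebra. Let $\Calc$ be the category of $\cN$-algebras and strict morphisms, $w\Calc$ the subcategory of morphisms which are quasi-isomorphisms in both colours, and $\Ho(\Calc)$ the localization at these.

The formulas for the cup and cap products, the braces, the Lie derivative, Connes' operator and, more generally, the operations attached to trees in \cite[\S11]{KS} and \cite[\S4]{DTT} all have the same shape. They are sums, with signs depending only on degrees and lengths, of terms built by permuting the entries of a chain cyclically, inserting identities, composing consecutive morphisms and evaluating cochains on strings of consecutive morphisms. A dg functor commutes with each of these steps, the last one by \eqref{eq:related}. Hence these operations are natural. An isomorphism in $\Ho(\Calc)$ therefore gives a zigzag of strict quasi-isomorphisms of algebras over the Kontsevich--Soibelman operad, and an isomorphism of Tamarkin--Tsygan calculi on homology.

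For a string of dg functors
\[
\sigma=\bigl(\cA_0\xrightarrow{F_1}\cA_1\to\cdots\xrightarrow{F_n}\cA_n\bigr),
\]
let $Z(\sigma)\subseteq\prod_iC^\bullet(\cA_i)$ be the subcomplex of tuples $(\varphi_i)$ such that $\varphi_{i-1}$ and $\varphi_i$ are $F_i$-related for all $i$. For $n=1$, this is the strict form of the homotopy fibre product of \eqref{eq:cospan}, which appears in \cite{GS} and \cite{Keller03}. By the definition of $\cN$, the pair
\[
\bH(\sigma)=(Z(\sigma),C_\bullet(\cA_0))
\]
is an $\cN$-algebra: operations are applied to tuples componentwise, and a tuple acts on chains through $\varphi_0$. A monotone map $\rho:[m]\to[n]$ determines a string $\sigma\rho=(\cA_{\rho(0)}\to\cdots\to\cA_{\rho(m)})$. Since relatedness is transitive, we get a morphism of $\cN$-algebras
\begin{equation}\label{eq:rho}
\bH(\sigma)\to\bH(\sigma\rho),
\end{equation}
given by $(\varphi_i)\mapsto(\varphi_{\rho(j)})$ and by the map $C_\bullet(\cA_0)\to C_\bullet(\cA_{\rho(0)})$. These morphisms are compatible with the composition of monotone maps.

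A \emph{Morita functor} is a dg functor inducing an equivalence of derived categories. We call it \emph{split} if all the maps $\cA(x,y)\to\cB(Fx,Fy)$ are homotopy equivalences of complexes of $k$-modules. This is automatic if all the morphism complexes are cofibrant. Let $\bW$ be the category of dg categories and split Morita functors. Finally, let $Q$ be a cofibrant replacement functor for dg categories \cite{Tabuada,Toen}, and put $\bHL(\cA)=\bH(Q\cA)$.

\begin{theo}\label{thm:functor}
There are a category $\bS$, having the dg categories among its objects, and functors
\[
\bW\xleftarrow{\ \pi\ }\bS\xrightarrow{\ \bH\ }w\Calc
\]
taking $\cA$ to $\cA$ and to $\bH(\cA)$, such that $\pi$ induces a homotopy equivalence of classifying spaces. They make $\cA\mapsto\bH(\cA)$ into a functor $\bW\to\Ho(\Calc)$ which takes each $F$ to an isomorphism. This isomorphism induces $F_*$ on $HH_\bullet$ and $(F^*)^{-1}F_*$ on $HH^\bullet$.
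\end{theo}

For topological Hochschild cochains alone, a coherence statement of this kind is due to Blumberg and Mandell \cite{BM}.

\begin{cor}\label{cor:derived}
The assignment $\cA\mapsto\bHL(\cA)$ is a functor from the groupoid of dg categories and isomorphism classes of derived invertible bimodules to $\Ho(\Calc)$. In particular, every Morita functor induces an isomorphism on $\bHL$, and the derived Picard group of $\cA$ acts on $\bHL(\cA)$. If the morphism complexes of $\cA$ are cofibrant, then $\bHL(\cA)\cong\bH(\cA)$.
\end{cor}

\begin{proof}[Proof of the Corollary]
Cofibrant dg categories have cofibrant morphism complexes \cite[Prop.~2.3]{Toen}. So $Q$ takes Morita functors to split ones, and $\bHL$ is a functor on the fundamental groupoid of the category of Morita functors. The Morita functors are the weak equivalences of a model category, in whose homotopy category the isomorphisms are the classes of invertible bimodules \cite{Tabuada}. In any model category, the fundamental groupoid of the category of weak equivalences is the groupoid of isomorphisms of the homotopy category \cite[\S2]{DK}. For the last assertion, apply the theorem to $Q\cA\to\cA$.
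\end{proof}

\begin{proof}[Proof of the Theorem]
\emph{Step 1. For $F:\cA\to\cB$ in $\bW$, the map $C_\bullet(\cA)\to C_\bullet(\cB)$ and both maps in \eqref{eq:cospan} are homotopy equivalences.} This is the classical argument with bar resolutions. We give it to show that it needs no flatness.

Consider a double complex with columns indexed by $n\geq0$ and horizontal differential $\delta$. Form its sum total complex if $\delta$ lowers $n$, and its product total complex if $\delta$ raises $n$. If $h$ contracts the columns, then $1+\delta h+h\delta$ is a null-homotopic endomorphism of the total complex, and the geometric series inverts it. So the total complex is contractible. Applying this to cones, we see that a columnwise homotopy equivalence induces a homotopy equivalence of total complexes. In particular, $C^\bullet(\cA)\to C^\bullet(\cA,\cB)$ and $C_\bullet(\cA)\to C_\bullet(\cA,\cB)$ are homotopy equivalences.

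For an object $x$ of $\cB$ and a right dg $\cB$-module $N$, let $P_F(x,N)$ be the bar construction with columns
\[
\bigoplus N(Fx_n)\ten\cA(x_{n-1},x_n)\ten\cdots\ten\cA(x_0,x_1)\ten\cB(x,Fx_0),
\]
and let $\varepsilon:P_F(x,N)\to N(x)$ be its augmentation. Suppose that $N=\cB(-,Fa)$. Replacing $N(Fx_n)$ by $\cA(x_n,a)$ does not change the homotopy type, and afterwards the extra degeneracy shows that the augmentation is a homotopy equivalence. The modules $N$ for which $\varepsilon$ is a homotopy equivalence form a thick subcategory of the homotopy category of dg modules. The modules $\cB(-,Fa)$ are cofibrant compact generators of the derived category, so this subcategory contains all representable modules.

Thus $P_F(x,y)=P_F(x,\cB(-,y))$ defines a $\cB$-bimodule $P_F$, and each map $P_F(x,y)\to\cB(x,y)$ is a homotopy equivalence over $k$. The same holds for the bimodule $P_1$ associated with the identity of $\cB$. Hence the cone $L$ of the map $u:P_F\to P_1$ induced by $F$ has contractible values. By the Yoneda lemma, $\Hom_{\cB^e}(P_F,L)$ and $\Hom_{\cB^e}(P_1,L)$ are the unnormalized cochain complexes of $\cA$ and $\cB$ with coefficients in $L$. Their columns are contractible, so they are acyclic, and so is $\Hom_{\cB^e}(L,L)$. Therefore $u$ is a homotopy equivalence of bimodules. Applying $\Hom_{\cB^e}(-,\cB)$ and $\cB\ten_{\cB^e}-$ to $u$, we find that $C^\bullet(\cB)\to C^\bullet(\cA,\cB)$ and $C_\bullet(\cA,\cB)\to C_\bullet(\cB)$ are homotopy equivalences.

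\smallskip
\emph{Step 2. The category $\bS$.} Let $\bI\subseteq\bW$ be the subcategory of functors which are injective on objects and induce split monomorphisms of graded $k$-modules on the morphism complexes. The objects of $\bS$ are the strings $\sigma$ in $\bI$ of length $n\geq0$, and there is one morphism $\sigma\to\sigma\rho$ for each monotone map $\rho$. We put $\pi(\sigma)=\cA_0$ and let $\pi$ take $\sigma\to\sigma\rho$ to $\cA_0\to\cA_{\rho(0)}$. The morphisms \eqref{eq:rho} define a functor $\bH:\bS\to\Calc$. Let us show that they are quasi-isomorphisms. On chains, this follows from Step~1.

As $F_n$ belongs to $\bI$, the quasi-isomorphism $F_n^*$ is surjective. The projection $Z(\sigma)\to Z(\cA_0\to\cdots\to\cA_{n-1})$ is a pullback of $F_n^*$, hence a surjective quasi-isomorphism as well. Write $p_i:Z(\sigma)\to C^\bullet(\cA_i)$ for the projections. By induction on $n$, the map $p_0$ is a quasi-isomorphism. By Step~1 and the equations $F_{i*}p_{i-1}=F_i^*p_i$, so is every $p_i$. The map $Z(\sigma)\to Z(\sigma\rho)$ commutes with the projections to $C^\bullet(\cA_{\rho(0)})$, so it is a quasi-isomorphism.

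\smallskip
\emph{Step 3. A mapping cylinder.} Let $R=k\oplus kh$ be the contractible dg algebra with $|h|=-1$, $h^2=0$ and $dh=1$. For $F:\cA\to\cB$ in $\bW$, we define a dg category $\Cyl(F)$ whose set of objects is the disjoint union of those of $\cA$ and $\cB$. Put $qx=Fx$ for $x$ in $\cA$ and $qx=x$ for $x$ in $\cB$, and set
\[
\Cyl(F)(x,y)=\cB(qx,qy)\oplus K(x,y),
\]
where $K(x,y)=\cA(x,y)\ten R$ if both $x$ and $y$ lie in $\cA$, and $K(x,y)=0$ otherwise. Composition is componentwise. The first projection is a dg functor $q:\Cyl(F)\to\cB$. It belongs to $\bW$ because it is surjective on objects and $K$ has contractible values. Define
\[
i:\cA\to\Cyl(F),\quad a\mapsto(Fa,a\ten1),\qquad
j:\cB\to\Cyl(F),\quad b\mapsto(b,0).
\]
Since $qi=F$ and $qj=1$, these dg functors belong to $\bW$, and hence to $\bI$.

\smallskip
\emph{Step 4. The functor $\pi$ is a homotopy equivalence.} We apply Quillen's Theorem~A \cite{Quillen} to $\bI\to\bW$ and to $\bS\to\bI$.

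Fix $\cB$. The objects of the comma category $\bI/\cB$ are the morphisms $F:\cA\to\cB$ of $\bW$, and its morphisms $F\to F'$ are the $G$ in $\bI$ with $F'G=F$. Such a $G$ induces a morphism $\Cyl(F)\to\Cyl(F')$ of $\bI$ over $\cB$, given by the identity on the first component and by $G\ten1$ on the second. So $F\mapsto q$ is an endofunctor of $\bI/\cB$. It receives the natural transformation $i$ from the identity functor and the natural transformation $j$ from a constant functor. Hence $\bI/\cB$ is contractible.

Now fix $\cA$, and consider the category of strings $\sigma$ equipped with a morphism $\cA\to\pi(\sigma)$ of $\bI$. Prefixing $\sigma$ with this morphism defines an endofunctor. Omitting the first term, respectively all the other terms, maps it naturally to the identity functor, respectively to a constant functor. So this category is contractible too.

\smallskip
\emph{Step 5. The induced maps.} By Step~4, the functor $\pi$ induces an equivalence of fundamental groupoids. Each $F:\cA\to\cB$ in $\bW$ thus lifts to a unique morphism from $\cA$ to $\cB$ in the fundamental groupoid of $\bS$. Applying $\bH$, we obtain the required functor $\bW\to\Ho(\Calc)$. For $F$ in $\bI$, its value is the zigzag
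\[
\bH(\cA)\leftarrow\bH(\cA\xrightarrow{F}\cB)\to\bH(\cB),
\]
which induces $F_*$ on $HH_\bullet$ and $(F^*)^{-1}F_*$ on $HH^\bullet$. Both expressions are functorial on $\bW$, the second because restriction of cochains commutes with change of coefficients. The case of a general $F$ now follows from $qi=F$ and $qj=1$.
\end{proof}

\section{Derived invariance}

Two $k$-algebras $A$ and $B$ are \emph{derived equivalent} if there is a $k$-linear triangle equivalence $D(B)\to D(A)$. By \cite{Rickard89}, this means that there is a tilting complex $T$ over $A$ with endomorphism algebra $B$. Thus $T$ is a bounded complex of finitely generated projective $A$-modules which generates the perfect complexes as a thick subcategory, and the cohomology of the dg algebra $E=\End_A(T)$ is $B$, placed in degree $0$. Let $\cP$ be the full dg category of complexes on the two objects $A$ and $T$. We have Morita functors
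\begin{equation}\label{eq:zigzag}
A\longrightarrow\cP\longleftarrow E\longleftarrow\tau_{\leq0}E\longrightarrow B,
\end{equation}
and the first two, being full embeddings, are split. We call $T$ \emph{split} if $E$ is homotopy equivalent to $B$ as a complex of $k$-modules. Since $\tau_{\leq0}$ and $H^0$ are functors on the homotopy category, the last two functors in \eqref{eq:zigzag} are then split as well.

We call a class of $k$-modules \emph{additive} if it is closed under isomorphisms, finite direct sums and direct summands. The terms of $E$ lie in every additive class containing $A$.

\begin{theo}\label{thm:invariance}
Let $A$ be any $k$-algebra and $T$ a tilting complex over $A$ with endomorphism algebra $B$.
\begin{itemize}
\item[(a)] The $\cN$-algebras $\bHL(A)$ and $\bHL(B)$ are isomorphic in $\Ho(\Calc)$.
\item[(b)] If $T$ is split, so are $\bH(A)$ and $\bH(B)$. In particular, the ordinary Tamarkin--Tsygan calculi of $A$ and $B$ are isomorphic.
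\item[(c)] The complex $T$ is split if $\Ext^i_k(A\oplus B,A\oplus B)=0$ for all $i>0$. It is also split if $A$ and $B$ lie in an additive class $\cM$ which is closed under kernels of epimorphisms and in which all short exact sequences split.
\end{itemize}
\end{theo}

\begin{proof}
For (a) and (b), apply Corollary~\ref{cor:derived} and Theorem~\ref{thm:functor} to \eqref{eq:zigzag}.

Under the first hypothesis of (c), the bounded homotopy category of the additive class generated by $A\oplus B$ embeds fully faithfully in $D(k)$. As $E$ and $B$ are isomorphic in $D(k)$, they are homotopy equivalent.

Under the second hypothesis, let $Z^i$ and $J^i$ be the cocycles and the coboundaries of $E$ in degree $i$. There are exact sequences
\[
0\to Z^i\to E^i\to J^{i+1}\to0,\qquad 0\to J^i\to Z^i\to H^i(E)\to0.
\]
By descending induction on $i$, all their terms lie in $\cM$. So they all split, and $E$ is the direct sum of $B$ and a contractible complex.
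\end{proof}

The first condition of (c) holds for projective algebras, but not only for them. For $k=\mathbb{Z}_p$, it holds whenever $A$ and $B$ are torsion-free and $p$-adically complete, for example for completed group algebras of profinite groups. The complex $T$ is also split when $A$ and $B$ are projective over a commutative $k$-algebra $k'$ and the equivalence is $k'$-linear, since $E$ then splits over $k'$.

Let us see what remains for an arbitrary tilting complex. We use the classical comparison between the Hochschild and Shukla groups in low degrees, cf.\ \cite{BP}. Choose a surjective quasi-isomorphism of dg algebras $p:\tilde A\to A$, where $\tilde A$ is concentrated in degrees $\leq0$ and its components are free over $k$. Then $\bH(\tilde A)\cong\bHL(A)$ by Corollary~\ref{cor:derived}. Viewing $p$ as a string of length one, we get from \eqref{eq:rho} morphisms of $\cN$-algebras
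\begin{equation}\label{eq:comparison}
\bH(\tilde A)\longleftarrow(Z(p),C_\bullet(\tilde A))\longrightarrow\bH(A).
\end{equation}
The map $p_*:C^\bullet(\tilde A)\to C^\bullet(\tilde A,A)$ is a surjective quasi-isomorphism, because it is one on each column. Hence $Z(p)\to C^\bullet(A)$ is a quasi-isomorphism, and in cohomology $Z(p)\to C^\bullet(\tilde A)$ identifies with $p^*$.

Now $p^*$ and $p_*:HH_\bullet(\tilde A)\to HH_\bullet(A)$ are the edge maps of first quadrant spectral sequences with first pages
\[
E_1^{n,m}=H^m\Hom(\tilde A^{\ten n},A),\qquad E^1_{n,m}=H^{-m}(\tilde A^{\ten(n+1)}).
\]
The rows $m=0$ are the unnormalized Hochschild complexes of $A$, and the terms with $n=0$ and $m>0$ vanish. So both morphisms in \eqref{eq:comparison} induce bijections on $HH^0$, $HH^1$, $HH_0$ and $HH_1$. If $A$ is flat, then $E^1_{n,m}=0$ for all $m>0$, and $C_\bullet(\tilde A)\to C_\bullet(A)$ is a quasi-isomorphism. Together with Theorem~\ref{thm:invariance}(a), this proves the next statement. Its second assertion is well known.

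\begin{theo}\label{thm:low}
The modules $HH^0$, $HH^1$, $HH_0$ and $HH_1$, with all the operations of the calculus between them, are derived invariants of arbitrary $k$-algebras. The whole of $HH_\bullet$, with Connes' operator, is a derived invariant of flat $k$-algebras.
\end{theo}

\section{Optimality of the hypotheses}

We identify a $k$-linear category $\cA$ having finitely many objects with the algebra $A=\bigoplus\cA(x,y)$. Both $\cA$ and $A$ embed fully in the category of finitely generated projective $A$-modules by split Morita functors. So they have the same Hochschild groups, by Theorem~\ref{thm:functor}.

Call $\cA$ \emph{directed} if its objects are totally ordered, $\cA(x,x)=k$ for all $x$, and $\cA(x,y)=0$ for $x>y$. The normalized cochains of degree $d$ then have one component for each sequence $y_0<\dots<y_d$. If there are $d+1$ objects, $HH^d(\cA)$ is thus the quotient of the unique component of degree $d$ by the images of the $d+1$ components obtained by omitting one object.

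Our first examples are one-point extensions. Over a field, derived equivalences between such algebras were studied by Barot and Lenzing \cite{BL}.

\begin{prop}\label{prop:cohomology}
Let
\[
0\to V_0\xrightarrow{\ \partial\ }V_1\xrightarrow{\ \partial\ }\cdots\xrightarrow{\ \partial\ }V_n\to0
\]
be an exact sequence of $k$-modules in which $V_0\to V_1$ has no retraction. Suppose that $d>n$, or that $d=n=2$ and $V_1$ is projective. Then there are derived equivalent algebras $A$ and $B$ with
\[
HH^d(A)\neq0,\qquad HH^d(B)=0.
\]
As $k$-modules, both are finite direct sums of copies of $k,V_0,\dots,V_n$, and $V_n$ is not needed for $A$.
\end{prop}

\begin{proof}
Note that $n\geq2$. For a complex $U=(U_0\to\cdots\to U_r)$, let $\cA_U$ be the directed category with objects $s<x_0<\dots<x_r$, with
\[
\cA_U(s,x_i)=U_i,\qquad\cA_U(x_i,x_{i+1})=ka_i,
\]
and with no other nonzero morphisms between distinct objects. Here $a_i$ is a free generator, and composition with $a_i$ is the differential $U_i\to U_{i+1}$.

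Suppose first that $d>n$, and put $r=d-1$. Let $U$ be the direct sum of the complex $V_0\to\cdots\to V_{n-1}$ and of a copy of $V_0$ in position $r\geq n$. We take $A=\cA_U$. Its cochains of degree $d$ form the module $\Hom(U_0,U_r)=\Hom(V_0,V_0)$. The component omitting $s$ vanishes since $\cA_U(x_0,x_r)=0$. For $0<i<r$, the component omitting $x_i$ vanishes since $\cA_U(x_{i-1},x_{i+1})=0$. The component omitting $x_r$ has zero differential since $U_{r-1}\to U_r$ is zero. Only the component omitting $x_0$ contributes, and
\[
HH^d(A)=\operatorname{coker}\bigl(\partial^*:\Hom(V_1,V_0)\to\Hom(V_0,V_0)\bigr)\neq0.
\]

Identify objects with representable modules, and consider the complex
\[
c=\bigl(x_0\xrightarrow{a_0}x_1\to\cdots\to x_{n-1}\bigr)
\]
with $x_{n-1}$ in degree $0$. The morphism complexes involving $c$ are as follows.
\begin{itemize}
\item We have $\Hom_A(c,s)=0$. The complex $\Hom_A(s,c)$ is $V_0\to\cdots\to V_{n-1}$, whose cohomology is $V_n$ in degree $0$.
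\item For $i\geq1$, the complex $\Hom_A(x_i,c)$ is acyclic unless $i=n-1$, when it is $k$ in degree $0$.
\item For $i\geq1$, the complex $\Hom_A(c,x_i)$ is acyclic unless $i=n$, when it is $k$ in degree $0$.
\item By the previous item, $\Hom_A(c,c)\to\Hom_A(c,x_0[n-1])=k$ is a quasi-isomorphism.
\end{itemize}
Moreover, $x_0$ lies in the triangulated subcategory generated by $c,x_1,\dots,x_{n-1}$. So $s\oplus x_1\oplus\dots\oplus x_r\oplus c$ is a tilting complex. Its endomorphism algebra $B$ is given by a directed category $\cB$ with the $d+1$ objects
\[
s<x_1<\dots<x_{n-1}<c<x_n<\dots<x_r.
\]
The composition $\cB(c,x_n)\ten\cB(x_{n-1},c)\to\cB(x_{n-1},x_n)$ is an isomorphism, as it takes the product of the two generators to $a_{n-1}$. Hence the component omitting $c$ maps bijectively onto the cochains of degree $d$, and $HH^d(B)=0$.

Suppose now that $d=n=2$ and that $V_1$ is projective. For any two-term complex $U=(f:U_0\to U_1)$, we have
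\[
HH^2(\cA_U)=\Hom(U_0,U_1)\big/\bigl(\End(U_1)f+f\End(U_0)\bigr).
\]
Take $f=(\partial,0):V_0\to V_1\oplus V_0$ and $A=\cA_U$. The class of $(0,1)$ is not zero: if $(0,1)=gf+fg'$, then projecting to $V_0$ gives a retraction of $\partial$. As above, with $c=(x_0\to x_1)$, the complex $s\oplus x_1\oplus c$ is tilting. Its endomorphism algebra is $B=\cA_{U'}$, where $U'$ is the cokernel map
\[
f'=\partial\oplus1:V_1\oplus V_0\to V_2\oplus V_0.
\]
A map $V_1\oplus V_0\to V_2\oplus V_0$ vanishing on $V_0$ lies in $f'\End(U'_0)$ because $V_1$ is projective. A map vanishing on $V_1$ lies in $\End(U'_1)f'$. So $HH^2(B)=0$.
\end{proof}

For instance, a free resolution of $\mathbb{Q}$ over $\mathbb{Z}$ gives derived equivalent rings $A$ and $B$, with $A$ free and $B$ torsion-free over $\mathbb{Z}$, such that $HH^2(A)\neq0=HH^2(B)$.

For homology, we use a derived equivalence which, over a discrete valuation ring and for its maximal ideal, is among those described by K\"onig and Zimmermann \cite{KZ}.

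\begin{prop}\label{prop:homology}
Let $I=\xi k$ be a principal ideal with $I\neq I^2$, and put
\[
A=\begin{pmatrix}k&I\\ k&k\end{pmatrix},\qquad
B=\begin{pmatrix}k&0\\ k/I&k/I\end{pmatrix}.
\]
The polynomial algebras $A[t]$ and $B[t]$ are derived equivalent, and for all $n\geq2$ we have $HH_n(A[t])\neq0$ and $HH_n(B[t])=0$.
\end{prop}

\begin{proof}
The algebra $A$ is given by a category $\cA$ with two objects $y$ and $z$, with endomorphism rings $k$, and with $\cA(y,z)=k$ and $\cA(z,y)=I$. Let $a:y\to z$ and $b:z\to y$ be the generators $1$ and $\xi$, so that $ab=\xi1_z$ and $ba=\xi1_y$. Let $c$ be the cone of $a$. Then $\Hom_A(c,z)$ is acyclic, so $\Hom_A(c,c)\to\Hom_A(c,y[1])$ is a quasi-isomorphism. Both $\Hom_A(c,y[1])$ and $\Hom_A(z,c)$ are isomorphic to the complex $I\hookrightarrow k$ in degrees $-1$ and $0$. Hence $z\oplus c$ is a tilting complex with endomorphism algebra $B$. Tensoring it with $k[t]$ gives the required equivalence.

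The normalized chain complex of the two-object category defining $B$ is concentrated in degree $0$, since all endomorphisms are scalar and there is no nonzero morphism from $c$ to $z$. So $HH_n(B)=0$ for $n>0$.

For $j\geq1$, the normalized chains of $\cA$ of degree $2j-1$, and those of degree $2j$, form a sum of two copies of $I^{\ten j}\cong I$. They are generated by the alternating words
\begin{align*}
u_{2j-1}&=a[b|a|\cdots|b], & v_{2j-1}&=b[a|b|\cdots|a],\\
u_{2j}&=1_z[a|b|\cdots|a|b], & v_{2j}&=1_y[b|a|\cdots|b|a].
\end{align*}
The inner faces vanish because $ab$ and $ba$ are scalar. So the Hochschild boundary $\delta$ is given by
\[
\delta u_{2j}=\delta v_{2j}=u_{2j-1}+v_{2j-1},\qquad
\delta u_{2j+1}=-\delta v_{2j+1}=\xi(u_{2j}-v_{2j}),
\]
and $HH_{2j}(A)\cong I/\xi I=I/I^2\neq0$ for $j\geq1$.

For any algebra $\Lambda$, the Eilenberg--Zilber theorem gives a homotopy equivalence between $C_\bullet(\Lambda[t])$ and $C_\bullet(\Lambda)\ten C_\bullet(k[t])$. The complex of free modules $C_\bullet(k[t])$ is homotopy equivalent to its homology, which is $k[t]$ in degrees $0$ and $1$ and zero elsewhere. Therefore
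\[
HH_n(\Lambda[t])\cong\bigl(HH_n(\Lambda)\oplus HH_{n-1}(\Lambda)\bigr)\ten k[t],
\]
and the claim follows.
\end{proof}

Given a class $\cM$ of $k$-modules, we call an algebra an \emph{$\cM$-algebra} if its underlying module lies in $\cM$.

\begin{theo}\label{thm:classes}
Let $\cM$ be an additive class of $k$-modules which contains $k$ and is closed under kernels of epimorphisms. The following are equivalent.
\begin{itemize}
\item[(i)] Every short exact sequence with terms in $\cM$ splits.
\item[(ii)] Every tilting complex over an $\cM$-algebra whose endomorphism algebra is an $\cM$-algebra is split.
\item[(iii)] For derived equivalent $\cM$-algebras $A$ and $B$, we have $\bH(A)\cong\bH(B)$ in $\Ho(\Calc)$.
\item[(iv)] The Tamarkin--Tsygan calculus is a derived invariant of $\cM$-algebras.
\item[(v)] The module $HH^3$ is a derived invariant of $\cM$-algebras.
\end{itemize}
\end{theo}

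\begin{cor}\label{cor:maximal}
Let $\cM$ be an additive class strictly containing the projective modules. Suppose that $\cM$ is closed under kernels of epimorphisms, or that $k$ has finite global dimension. Then the Tamarkin--Tsygan calculus is not a derived invariant of $\cM$-algebras.
\end{cor}

\begin{proof}[Proof of the Corollary]
Let $N$ in $\cM$ be non-projective. In the first case, an epimorphism from a free module onto $N$ shows that (i) fails. In the second case, take a projective resolution $0\to P_m\to\cdots\to P_0\to N\to0$ of minimal length. The map $P_m\to P_{m-1}$ has no retraction, so Proposition~\ref{prop:cohomology} applies.
\end{proof}

\begin{proof}[Proof of the Theorem]
By Theorem~\ref{thm:invariance}, (i) implies (ii) and (ii) implies (iii). Clearly (iii) implies (iv) and (iv) implies (v). If (i) fails, then so does (v), by Proposition~\ref{prop:cohomology} with $n=2$ and $d=3$.
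\end{proof}

It remains to draw the conclusions for the ground ring. Recall that $k$ is semisimple if and only if every $k$-module is projective, and perfect if and only if every flat $k$-module is projective \cite{Bass}. In these two cases, Theorem~\ref{thm:invariance} applies to all algebras, respectively to all flat algebras. Conversely, let $N$ be a non-projective module and choose an exact sequence $0\to V_0\to V_1\to N\to0$ with $V_1$ free. Proposition~\ref{prop:cohomology} gives a counterexample in each degree $d\geq2$. If $N$ is flat, so is $V_0$, and so are the two algebras.

Finally, $k$ is von Neumann regular if and only if every $k$-module is flat, if and only if every principal ideal is idempotent. If this holds, Theorem~\ref{thm:low} gives the invariance of $HH_\bullet$ for all algebras. If not, Proposition~\ref{prop:homology} applies. We have proved the following.

\begin{theo}\label{thm:rings}
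Let $k$ be a commutative ring and fix $n\geq2$.
\begin{itemize}
\item[(a)] The Tamarkin--Tsygan calculus is a derived invariant of all $k$-algebras if and only if $HH^n$ is, if and only if $k$ is semisimple.
\item[(b)] The Tamarkin--Tsygan calculus is a derived invariant of flat $k$-algebras if and only if $HH^n$ is, if and only if $k$ is perfect.
\item[(c)] The module $HH_n$ is a derived invariant of all $k$-algebras if and only if $k$ is von Neumann regular.
\end{itemize}
When invariance holds in \textup{(a)} or \textup{(b)}, it holds at the chain level, for all natural operations.
\end{theo}

\end{document}
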